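\documentclass{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pows}[2]{#1[\mspace{-2.3mu}[#2]\mspace{-2.3mu}]}
\newcommand{\mult}[1]{\operatorname{e}(#1)}
\newcommand{\col}[1]{\operatorname{col}(#1)}
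\newcommand{\vol}[1]{\operatorname{vol}(#1)}
\newcommand{\clm}[1]{\operatorname{c_{LM}}(#1)}

\begin{document}

\title[The Lech--Mumford constant under separable extensions]
{The Lech--Mumford constant\\ under separable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Lech's inequality, Lech--Mumford constant, semistable local
  ring, flat local homomorphism}

\subjclass[2020]{13H15, 13B40, 14B05}

\begin{abstract}
  A 1960 inequality of Lech bounds the multiplicity of an ideal in a
  local ring in terms of its colength. The optimal constant in this
  bound underlies Mumford's notion of semistable singularities, and Ma
  and Smirnov have asked whether it is unchanged by separable
  extensions of the residue field. We show that it is not. In every
  dimension at least three it can grow under a quadratic \'etale
  extension, and such an extension can even destroy Lech-stability. We
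  also prove that the constant becomes invariant once a power series
  variable is adjoined. In particular, semistability ascends along all
  separable extensions of the residue field.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The multiplicity $\mult{I}$ and the colength $\col{I}=\ell(R/I)$ are
the two basic measures of an $\m$-primary ideal $I$ in a local ring
$(R,\m)$. If $R$ has dimension $d$, then they are related by Lech's
inequality \cite[thm.~3]{Lech},
\begin{equation*}
  \mult{I} \le d!\,\mult{R}\col{I}.
\end{equation*}
The factor $\mult{R}$ is rarely the best possible. The best one is
\begin{equation*}
  \clm{R} = \sup\Bigl\{\, \frac{\mult{I}}{d!\,\col{I}} \Bigm|
  I \text{ is $\m$-primary} \,\Bigr\},
\end{equation*}
and the powers of $\m$ show that it is at least $1$. Mumford
\cite[\S3]{Mumford} introduced this number in his study of the
singularities that occur on asymptotically Chow semistable varieties;
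he called $R$ \emph{semistable} if $\clm{\pows{R}{t}}=1$ holds. A
systematic theory is due to Ma and Smirnov \cite{MS}. They call
$\clm{R}$ the \emph{Lech--Mumford constant}, and they say that $R$ is
\emph{Lech-stable} if it equals $1$.

Arguments about multiplicities often begin with an enlargement of the
residue field. Whether the constant survives this step is the subject
of \cite[ques.~2.3.10]{MS}:

\begin{quote}\small
  Let $(R,\m,k)\to(R',\m',k')$ be a flat local extension of complete
  local rings, such that $\m'=\m R'$ holds and $k'$ is separable over
  $k$. Does one have $\clm{R}=\clm{R'}$?
\end{quote}

\noindent
Ma and Smirnov point out that the answer is negative if the supremum
is taken only over ideals of one fixed colength. That does not decide
the question, as an ideal in $R'$ might be matched by ideals in $R$ of
other colengths. For the behavior of Lech's inequality in large
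colength, see Huneke, Ma, Quy, and Smirnov \cite{HMQS} and Chen and
Liu \cite{CL}.

Here we answer the question in the negative, and we prove that the
equality does hold for the constant $\clm{\pows{R}{t}}$ that governs
semistability.

\begin{center}
  $*\:*\:*$
\end{center}

Local rings are commutative and noetherian, and $(R,\m,k)$ denotes
one. A flat local homomorphism $(R,\m,k)\to(R',\m',k')$ with
$\m'=\m R'$ is called \emph{weakly unramified}. If, in addition, $k'$
is separable over $k$, not necessarily algebraic, then we call it a
\emph{separable extension}.

After some preparations in Section~\ref{sec:initial}, we show in
Section~\ref{sec:galois} that ideals in a power series ring can be
averaged over a Galois group with arbitrarily small loss in the ratio
of multiplicity to colength.

The counterexamples are built in Section~\ref{sec:example}. For every
$d\ge3$ we obtain a complete local domain of dimension $d$, and also a
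Gorenstein ring, whose constant grows under a quadratic \'etale
extension. For $d\ge13$ the domain can be chosen Lech-stable. The
residue field can be any finite field or number field.

In Section~\ref{sec:homos} we prove that
$\clm{\pows{R}{t}}=\clm{\pows{R'}{t}}$ holds for every separable
extension, in every characteristic, and that separability is needed
for this.

\section{Initial ideals and volumes}
\label{sec:initial}

This section collects elementary facts. Arguments of the same kind are
used in \cite{Lech}, \cite{MS}, and \cite{Mumford}.

\begin{rmk}
  \label{rmk:flat}
  Let $R\to R'$ be weakly unramified. The two rings have the same
  dimension, and for every $\m$-primary ideal $I$ and all $n$ one has
  $\col{I^nR'}=\col{I^n}$. Thus, extension of ideals preserves
  colength and multiplicity, and $\clm{R}\le\clm{R'}$ holds. For
  $R'=\widehat{R}$ equality holds, as every ideal of finite colength
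  in $\widehat{R}$ is extended from $R$.
\end{rmk}

\begin{obs}
  \label{obs:initial}
  Let $A$ and $B$ be local rings of the same dimension. Assume that
  each ideal $I\subseteq A$ of finite colength is assigned an ideal
  $I^*\subseteq B$, such that
  \begin{equation*}
    \col{I^*}=\col{I} \quad\text{and}\quad (I^*)^n\subseteq (I^n)^*
    \ \text{ for all } n\ge1.
  \end{equation*}
  Then one has $\col{(I^*)^n}\ge\col{I^n}$ and, therefore,
  $\mult{I^*}\ge\mult{I}$. We use two standard instances.

  (a) Take $A=B=\pows{R}{t}$, and let $I^*$ be generated by the terms
  of lowest degree in $t$ of the elements of $I$. The ideal $I^*$ is
  \emph{homogeneous}. By this we mean that it has the form
  $\prod_{i\ge0}\fa_it^i$, where $\fa_0\subseteq\fa_1\subseteq\cdots$
  are ideals of finite colength in $R$ with $\fa_i=R$ for $i\gg0$.

  (b) Let $P$ be a power series ring over a field. Order its monomials
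  by degree and then lexicographically, and write
  $\operatorname{in}(g)$ for the least monomial that occurs in
  $g\ne0$. Take $A=P/(f)$ and $B=P/(\operatorname{in}(f))$, and let
  $I^*$ be generated by the monomials $\operatorname{in}(g)$ for $g$
  in the preimage of $I$ in $P$.
\end{obs}

\begin{lem}
  \label{lem:transcendental}
  For the ring $R(X)=R[X]_{\m R[X]}$ one has $\clm{R(X)}=\clm{R}$.
\end{lem}

\begin{proof}
  For an ideal $I\subseteq R(X)$ of finite colength, let
  $I^*\subseteq R$ be the ideal of leading coefficients of the
  polynomials in $I\cap R[X]$. One has $(I^*)^n\subseteq(I^n)^*$, so
  by \ref{rmk:flat} and \ref{obs:initial} it is enough to prove
  $\col{I^*}=\col{I}$.

  Set $M=R[X]/(I\cap R[X])$, and let $M_n$ be the image in $M$ of the
  polynomials of degree at most $n$. For $n\gg0$ one has
  $M_n/M_{n-1}\cong R/I^*$, so $\ell(M_n)/n$ tends to $\col{I^*}$. The
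  module $M$ is killed by a power of $\m$, and the filtration $(M_n)$
  induces a good filtration on each of the finitely generated
  $k[X]$-modules $\m^iM/\m^{i+1}M$. Hence $\ell(M_n)/n$ also tends to
  the sum of the ranks of these modules, which is $\col{I}$.
\end{proof}

For a monomial ideal $\fa$ of finite colength in a power series ring
in $n$ variables over a field, set $\vol{\fa}=\mult{\fa}/n!$; for the
unit ideal this is read as $0$. It is the volume of the part of the
positive orthant that lies outside the Newton polyhedron of $\fa$; see
Teissier \cite{Teissier}. Lech's inequality reads
$\vol{\fa}\le\col{\fa}$.

\begin{lem}
  \label{lem:trapezoid}
  Let $n\ge1$, and let $\fa=\prod_{i\ge0}\fa_iu^i$ be a monomial ideal
  of finite colength in $\pows{k}{z_1,\dots,z_n,u}$, where the $\fa_i$
  are ideals in $\pows{k}{z_1,\dots,z_n}$. One has
  \begin{equation*}
    \vol{\fa} \le \tfrac12\vol{\fa_0}+\sum_{i\ge1}\vol{\fa_i}
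    \le \col{\fa}-\tfrac12\col{\fa_0}.
  \end{equation*}
\end{lem}

\begin{proof}
  Let $s_1,\dots,s_n,s$ be the exponent coordinates of
  $z_1,\dots,z_n,u$. Inside the positive orthant, the Newton
  polyhedron of $\fa$ is given by $s_n\ge g(s_1,\dots,s_{n-1},s)$ for
  a non-negative convex function $g$ with bounded support. Let $h(s)$
  be the integral of $g$ with respect to $s_1,\dots,s_{n-1}$. The
  function $h$ is convex, so one has
  \begin{equation*}
    \vol{\fa}=\int_0^\infty h(s)\,ds \le \tfrac12h(0)+\sum_{i\ge1}h(i).
  \end{equation*}
  The slice $s=i$ of the polyhedron contains the Newton polyhedron of
  $\fa_i$, whence $h(i)\le\vol{\fa_i}$. This proves the first
  inequality. The second one follows from $\vol{\fa_i}\le\col{\fa_i}$
  and $\col{\fa}=\sum_i\col{\fa_i}$.
\end{proof}

\section{Power series rings and Galois descent}
\label{sec:galois}

For homogeneous ideals $\fa$ and $\fb$ in $\pows{R}{t}$, define a
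homogeneous ideal $\fa*\fb$ and a non-negative integer $Q(\fa)$ by
\begin{equation*}
  (\fa*\fb)_n=\sum_{i+j=n}\fa_i\cap\fb_j \quad\text{and}\quad
  Q(\fa)=\sum_{i\ge1}i^2\,\ell(\fa_i/\fa_{i-1}).
\end{equation*}
For comparison, one has
$\col{\fa}=\sum_{i\ge1}i\,\ell(\fa_i/\fa_{i-1})$.

\begin{obs}
  \label{obs:joint}
  Choose $N$ with $\m^N\subseteq\fa_0\cap\fb_0$, and set
  $\fa_{-1}=\fb_{-1}=\m^N$. For $(i,j)$ in $\NN^2$, where $0\in\NN$,
  set
  \begin{equation*}
    \mu(i,j)=\ell\Bigl(\frac{\fa_i\cap\fb_j}
    {(\fa_{i-1}\cap\fb_j)+(\fa_i\cap\fb_{j-1})}\Bigr).
  \end{equation*}
  Only finitely many of these numbers are non-zero. Let
  $Z\subseteq\NN^2$ be closed downwards in the product order, and set
  $\fs(Z)=\m^N+\sum_{(i,j)\in Z}\fa_i\cap\fb_j$. Then one has
  \begin{equation}
    \label{eq:joint}
    \ell(\fs(Z)/\m^N)=\sum_{(i,j)\in Z}\mu(i,j).
  \end{equation}
  Indeed, it suffices to treat finite sets $Z$, and we do so by
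  induction. Let $(i,j)$ be maximal in $Z$, and let $Y$ be its
  complement in $Z$. The ideal $\fs(Y)$ contains
  $(\fa_{i-1}\cap\fb_j)+(\fa_i\cap\fb_{j-1})$, and it is contained in
  $\fa_{i-1}+\fb_{j-1}$. By the modular law one has
  \begin{equation*}
    \fa_i\cap\fb_j\cap(\fa_{i-1}+\fb_{j-1})
    =(\fa_{i-1}\cap\fb_j)+(\fa_i\cap\fb_{j-1}),
  \end{equation*}
  so $\fs(Z)/\fs(Y)$ has length $\mu(i,j)$.
\end{obs}

\begin{lem}
  \label{lem:star}
  For proper homogeneous ideals $\fa$ and $\fb$ in $\pows{R}{t}$ the
  following hold:
  \begin{enumerate}
  \item[(a)] $\col{\fa*\fb}=\col{\fa}+\col{\fb}$.
  \item[(b)] $\mult{\fa*\fb}\ge\mult{\fa}+\mult{\fb}$.
  \item[(c)] The number $\delta=2Q(\fa)+2Q(\fb)-Q(\fa*\fb)$ is
    non-negative, and one has $t^h\fa\subseteq\fb$ for every integer
    $h\ge\lfloor\sqrt{\delta}\rfloor$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Apply \eqref{eq:joint} to the sets given by $i\le n$, by $j\le n$,
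  and by $i+j\le n$. For $n\ge1$ it shows that the lengths of
  \begin{equation*}
    \fa_n/\fa_{n-1}, \quad \fb_n/\fb_{n-1}, \quad\text{and}\quad
    (\fa*\fb)_n/(\fa*\fb)_{n-1}
  \end{equation*}
  are the sums of the numbers $\mu(i,j)$ with $i=n$, with $j=n$, and
  with $i+j=n$, respectively.

  (a): Both sides equal $\sum(i+j)\mu(i,j)$.

  (b): The ideal $\fa*\fb$ is generated by the elements $rt^{i+j}$
  with $r\in R$ such that $rt^i\in\fa$ and $rt^j\in\fb$. A product of
  $n$ such elements belongs to $\fa^n*\fb^n$. By (a) one now has
  \begin{equation*}
    \col{(\fa*\fb)^n}\ge\col{\fa^n*\fb^n}=\col{\fa^n}+\col{\fb^n},
  \end{equation*}
  and the claim follows by comparison of leading coefficients.

  (c): One has $\delta=\sum(i-j)^2\mu(i,j)$. In particular, $\delta$
  is non-negative, and $\mu(i,j)$ vanishes for $j>i+h$. The right-hand
  side of \eqref{eq:joint} is, therefore, the same for the set given
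  by $i\le n$ and for the set given by $i\le n$ and $j\le n+h$. Thus,
  $\fa_n=\fa_n\cap\fb_{n+h}$ holds for all $n\ge0$.
\end{proof}

The next proof minimizes a quadratic norm in order to get close to a
Galois invariant filtration. This idea is borrowed from Kempf's work
\cite{Kempf} on rationality of destabilizing one-parameter subgroups.

\begin{prp}
  \label{prp:galois}
  If $R\to R'$ is a finite \'etale Galois extension of local rings,
  then one has $\clm{\pows{R}{t}}=\clm{\pows{R'}{t}}$.
\end{prp}

\begin{proof}
  Let $G$ be the Galois group, and let $\fa$ be a proper homogeneous
  ideal in $\pows{R'}{t}$. By \ref{rmk:flat} and \ref{obs:initial}(a)
  it suffices to find ideals in $\pows{R}{t}$ whose ratios of
  multiplicity to colength have supremum at least
  $\mult{\fa}/\col{\fa}$. Choose $N$ with $\m^N\subseteq\fa$, and let
  $\lambda$ be the length of the ring $R'/\m^NR'$.

  Define finite $G$-stable sets of homogeneous ideals by
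  \begin{equation*}
    \mathcal{C}_0=\{\,\sigma\fa\mid\sigma\in G\,\} \quad\text{and}\quad
    \mathcal{C}_{n+1}=\{\,\fb*\fb'\mid\fb,\fb'\in\mathcal{C}_n\,\}.
  \end{equation*}
  Every ideal $\fb$ in $\mathcal{C}_n$ contains $\m^N$, and
  Lemma~\ref{lem:star} yields
  \begin{equation}
    \tag{1}
    \col{\fb}=2^n\col{\fa} \quad\text{and}\quad
    \mult{\fb}\ge2^n\mult{\fa}.
  \end{equation}
  Let $q_n$ be the minimum of $4^{-n}Q$ on $\mathcal{C}_n$, and choose
  $\fb\in\mathcal{C}_n$ that attains it. For every $\sigma\in G$ one
  has $Q(\sigma\fb)=Q(\fb)$ and hence, by \ref{lem:star}(c),
  \begin{equation}
    \tag{2}
    0\le 2Q(\fb)+2Q(\sigma\fb)-Q(\fb*\sigma\fb)\le4^{n+1}(q_n-q_{n+1}).
  \end{equation}
  The sequence $(q_n)$ is thus non-increasing and non-negative, so the
  numbers $\varepsilon_n=2\sqrt{q_n-q_{n+1}}$ tend to $0$. Set
  $h=\lfloor2^n\varepsilon_n\rfloor$. By (2) and \ref{lem:star}(c) the
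  ideal $\fc=\bigcap_{\sigma\in G}\sigma\fb$ satisfies
  \begin{equation*}
    \m^N\pows{R'}{t}+t^h\fb\subseteq\fc\subseteq\fb.
  \end{equation*}
  The ideal on the left has colength $h\lambda+\col{\fb}$, so (1)
  gives
  \begin{equation*}
    \frac{\mult{\fc}}{\col{\fc}}\ge
    \frac{\mult{\fb}}{\col{\fb}+h\lambda}\ge
    \frac{\mult{\fa}}{\col{\fa}+\varepsilon_n\lambda}.
  \end{equation*}
  As $\fc$ is $G$-stable, it is by Galois descent extended from an
  ideal in $\pows{R}{t}$. That ideal has the same colength and
  multiplicity as $\fc$; see \ref{rmk:flat}. Now let $n$ tend to
  infinity.
\end{proof}

\section{An example}
\label{sec:example}

Without the variable $t$, two conjugate ideals can have a higher ratio
of multiplicity to colength than any invariant ideal. To arrange this,
we pass to a subring of finite colength in a hypersurface with a much
larger residue field. Subrings that are cut out by subspaces of a
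large field extension are used, for another purpose, by Christensen,
Gerko, and Iyengar \cite{CGI}.

\begin{con}
  \label{con:R}
  Fix $d\ge3$. Let $k'$ be a separable quadratic extension of a field
  $k$, with norm form $q(x,y)\in k[x,y]$. Let $L$ be a field extension
  of $k$ of odd degree $D\ge d-1$, and let $E$ be a $k$-subspace of
  $L$ of dimension $d-1$. As $D$ is odd, $L'=L\otimes_kk'$ is a field,
  and $q$ has no non-trivial zero over $L$. Over $k'$ one has $q=uv$
  for independent linear forms $u$ and $v$. Set
  \begin{equation*}
    P=\pows{L}{x,y,z_1,\dots,z_{d-1}}, \quad f=q-z_1^3,
    \quad\text{and}\quad S=P/(f).
  \end{equation*}
  Let $\n$ be the maximal ideal of $S$ and $P_1$ be the space of
  linear forms; one has $S=L\oplus P_1\oplus\n^2$. Now set
  \begin{equation*}
    V=Ex\oplus Ey\oplus kz_1\oplus\dots\oplus kz_{d-1}
    \quad\text{and}\quad R=k\oplus V\oplus\n^2.
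  \end{equation*}
  This is a subring of $S$ of finite codimension over $k$. By the
  Eakin--Nagata theorem \cite[thm.~3.7]{Mat} it is noetherian, and so
  it is a complete local ring of dimension $d$ with residue field
  $k$. The ring $R'=R\otimes_kk'$ is obtained in the same way from
  \begin{equation*}
    S'=S\otimes_kk'=\pows{L'}{u,v,z_1,\dots,z_{d-1}}/(uv-z_1^3).
  \end{equation*}
  As $S'$ is a domain, so are $R$ and $R'$. The extension $R\to R'$ is
  \'etale of degree $2$; in particular, it is separable.

  The $R$-module $S/R$ has finite length, and the length of an
  $S$-module over $R$ is $D$ times its length over $S$. For every
  $\m$-primary ideal $I$ one therefore has
  \begin{equation}
    \label{eq:D}
    \mult{I}=D\mult{IS},
  \end{equation}
  and the same formula holds for $R'\subseteq S'$.
\end{con}

\begin{lem}
  \label{lem:weights}
  Let $W$ be an $L$-subspace of $P_1$ of codimension $c$. Extend a
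  basis for $W$ to a basis for $P_1$; give the basis elements in $W$
  weight $2$ and the others weight $1$. If $\nu$ is the least weight
  of a monomial that occurs in $f$, then one has
  \begin{equation*}
    \mult{WS+\n^2}=2^{c-1}\nu.
  \end{equation*}
  The same formula holds in $S'$.
\end{lem}

\begin{proof}
  For $c=0$ both sides equal $2$, so assume $c\ge1$. The $n$th power
  of $WS+\n^2$ is generated by the monomials of weight at least
  $2n$. As weighted order is a valuation on $P$, the colength of this
  power is the number of monomials whose weight $i$ satisfies
  $2n-\nu\le i<2n$. There are $c$ variables of weight $1$ and $d+1-c$
  of weight $2$, so the number of monomials of weight $i$ is
  asymptotic to $i^d/(d!\,2^{d+1-c})$. The colength is, therefore,
  asymptotic to $2^{c-1}\nu\,n^d/d!$.
\end{proof}

The two constants that we want to compare are controlled by the
numbers
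\begin{equation*}
  \alpha=\max\Bigl\{\frac{2^{d+1}}{3d-2},\ \frac{3\cdot2^{d-2}}{d}\Bigr\}
  \quad\text{and}\quad \beta=\frac{3\cdot2^{d-1}}{2d-1}.
\end{equation*}
For $d\ge3$ one has $\alpha<\beta$, because $4(2d-1)<3(3d-2)$ and
$2d-1<2d$ hold.

\begin{prp}
  \label{prp:bounds}
  Let $R$ and $R'$ be as in \ref{con:R}. Let $I$ be an $\m$-primary
  ideal in $R$ and set $J=IS$. The following hold:
  \begin{enumerate}
  \item[(a)] If $J$ contains $\n^2$, then one has
    $\mult{I}/\col{I}\le D\alpha$. Equality holds for some such ideal
    $I$.
  \item[(b)] If $J$ does not contain $\n^2$, then one has
    \begin{equation*}
      \frac{\mult{I}}{\col{I}}\le
      \frac{\mult{J}}{\max\{\col{J}-(d+2),\ \col{J}/(d+3)\}}.
    \end{equation*}
  \item[(c)] There is an ideal $I'$ in $R'$ with
    $\mult{I'}/\col{I'}=D\beta$.
  \end{enumerate}
\end{prp}

\begin{proof}
  (a): Write $J=WS+\n^2$ for an $L$-subspace $W$ of $P_1$, and adopt
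  the notation of Lemma~\ref{lem:weights}. The ideal $I$ is contained
  in $J\cap R$, which has colength
  \begin{equation*}
    \lambda=1+\dim_k\bigl(V/(V\cap W)\bigr).
  \end{equation*}
  As $V$ spans $P_1$ over $L$, one has $\lambda\ge1+c$. In view of
  \eqref{eq:D} we must show that $\rho=2^{c-1}\nu/\lambda$ is at most
  $\alpha$. Note that $2^c/(1+c)$ is non-decreasing for integers
  $c\ge0$.

  Assume first that $W$ contains $x$ and $y$. If it is spanned by
  them, then one has $c=d-1$, $\nu=3$, and $\lambda=d$, so
  $\rho=3\cdot2^{d-2}/d$. Otherwise one has $c\le d-2$ and $\nu\le4$,
  whence $\rho\le2^{d-1}/(d-1)\le3\cdot2^{d-2}/d$.

  Now assume that $W$ does not contain both $x$ and $y$. As $q$ has no
  non-trivial zero over $L$, it does not vanish on the linear subspace
  defined by $W$. Thus, one has $\nu=2$ and $\rho=2^c/\lambda$. There
  are three cases. If $c\le d-1$, then $\rho\le2^{d-1}/d\le\alpha$
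  holds. If $c=d$, then $W$ is a line, and projection onto a suitable
  coordinate embeds $V\cap W$ into $E$ or into $k$. Since $V$ has
  dimension $3(d-1)$, this yields $\lambda\ge2d-1$ and
  $\rho\le2^d/(2d-1)\le2^{d+1}/(3d-2)$. If $c=d+1$, then $W=0$ and
  $\rho=2^{d+1}/(3d-2)$.

  These computations also show that one of the ideals $Ex+Ey+\n^2$ and
  $\n^2$ in $R$ attains the bound.

  (b): Let $b\ge1$ be the length of the $S$-module
  $(J+\n^2)/J\cong\n^2/(J\cap\n^2)$. This module is a subquotient of
  $R/I$, so $\col{I}\ge Db$ holds, and \eqref{eq:D} gives
  $\mult{I}/\col{I}\le\mult{J}/b$. The ring $S/\n^2$ has length $d+2$,
  so one has
  \begin{equation*}
    \col{J}\le b+d+2\le(d+3)b.
  \end{equation*}
  Hence $b$ is at least the denominator in the assertion.

  (c): Set $E'=E\otimes_kk'$, and let $\n'$ be the maximal ideal of
  $S'$. One has
  \begin{equation*}
    R'=k'\oplus E'u\oplus E'v\oplus k'z_1\oplus\dots\oplus
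    k'z_{d-1}\oplus\n'^2.
  \end{equation*}
  The ideal $I'=E'u+\n'^2$ has colength $2d-1$, and it extends to
  $uS'+\n'^2$. Lemma~\ref{lem:weights} applies with $c=d$ and $\nu=3$,
  and it yields $\mult{I'}=3\cdot2^{d-1}D$.
\end{proof}

To obtain a Lech-stable ring, we need a form of Lech's inequality for
$S$ with some room to spare.

\begin{lem}
  \label{lem:margin}
  If $d$ is at least $13$, then every $\n$-primary ideal $J$ in $S$
  satisfies
  \begin{equation*}
    \mult{J}\le d!\,\max\{\col{J}-(d+2),\ \col{J}/(d+3)\}.
  \end{equation*}
\end{lem}

\begin{proof}
  Set $n=d-1$. Extend $J$ to $S'$ and apply \ref{obs:initial}(b). This
  reduces the claim to the same inequality for a proper monomial ideal
  $\fa$ of finite colength in $\pows{L'}{u,v,z_1,\dots,z_n}/(uv)$. For
  $i\ge0$ let $\fa_i$ and $\fa_{-i}$ be the ideals of elements $g$ in
  $\pows{L'}{z_1,\dots,z_n}$ with $gu^i\in\fa$ and $gv^i\in\fa$,
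  respectively. They all contain $\fa_0$, and one has
  $\col{\fa}=\sum_{i\in\mathbb{Z}}\col{\fa_i}$. The multiplicity of
  $\fa$ is the sum of its multiplicities modulo $u$ and modulo $v$, so
  Lemma~\ref{lem:trapezoid} yields
  \begin{equation}
    \tag{1}
    \mult{\fa}/d!\le\sum_{i\in\mathbb{Z}}\vol{\fa_i}.
  \end{equation}

  Assume that $\col{\fa_0+(z_l)}\ge2(d+2)$ holds for some $l$. By
  \ref{lem:trapezoid}, with $z_l$ in the role of $u$, one has
  $\vol{\fa_0}\le\col{\fa_0}-(d+2)$. Lech's inequality for the other
  terms in (1) now gives $\mult{\fa}/d!\le\col{\fa}-(d+2)$.

  Assume next that $\col{\fa_0+(z_l)}\le2n+5$ holds for all $l$. Let
  $p_j$ be the least exponent with $z_j^{p_j}\in\fa_0$. For every $l$
  one has
  \begin{equation*}
    \sum_{j\ne l}(p_j-1)\le2n+4\le3(n-1).
  \end{equation*}
  Summation over $l$ gives $\sum_jp_j\le4n$, and hence
  $\mult{\fa_0}\le\prod_jp_j\le4^n$. The inequality $(n+4)4^n\le n!$
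  holds for $n=12$ and, by induction, for all $n\ge12$. Consequently,
  one has $\vol{\fa_i}\le\vol{\fa_0}\le1/(d+3)$ for every $i$. At most
  $\col{\fa}$ of the ideals $\fa_i$ are proper, so (1) gives
  $\mult{\fa}/d!\le\col{\fa}/(d+3)$.
\end{proof}

\begin{thm}
  \label{thm:example}
  Let $k$ be a field that has extensions of every odd degree, and let
  $k'$ be a separable quadratic extension of $k$.
  \begin{enumerate}
  \item[(a)] For every $d\ge3$ there is a complete local domain $R$ of
    dimension $d$ with coefficient field $k$, such that
    $R'=R\otimes_kk'$ is a domain and $\clm{R}<\clm{R'}$ holds.
  \item[(b)] For every $d\ge13$ one can choose $R$ such that $R$ is
    Lech-stable and $R'$ is not.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $R$ be as in \ref{con:R}; it remains to choose the odd number
  $D$. For every choice, \ref{prp:bounds}(c) gives
  $\clm{R'}\ge D\beta/d!$.

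  (a): As $S$ has multiplicity $2$, Lech's inequality shows that the
  bound in \ref{prp:bounds}(b) is at most $2(d+3)d!$. Choose
  $D\ge d-1$ with $D\alpha\ge2(d+3)d!$. By \ref{prp:bounds}(a) one
  then has
  \begin{equation*}
    \clm{R}=D\alpha/d!<D\beta/d!\le\clm{R'}.
  \end{equation*}

  (b): For $d\ge13$ one has $\alpha=3\cdot2^{d-2}/d$. With
  $\gamma=d!/(3\cdot2^{d-1})$ there are equalities
  $d!/\beta=(2d-1)\gamma$ and $d!/\alpha=2d\gamma$. Since $\gamma$
  exceeds $2$, there is an odd integer $D$ with
  $d!/\beta<D\le d!/\alpha$, and it is larger than $d$. By
  Proposition~\ref{prp:bounds} and Lemma~\ref{lem:margin}, every
  $\m$-primary ideal $I$ satisfies $\mult{I}\le d!\,\col{I}$. Thus,
  one has $\clm{R}=1<D\beta/d!\le\clm{R'}$.
\end{proof}

\begin{exa}
  Let $\theta$ be a root of $X^{33}-2$. Set $L=\QQ(\theta)$ and
  $E=\QQ+\QQ\theta$, and consider
  \begin{equation*}
    R=\QQ+Ex+Ey+\QQ z+\QQ w+(x,y,z,w)^2\ \subseteq\
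    \pows{L}{x,y,z,w}/(x^2+y^2-z^3).
  \end{equation*}
  Here one has $d=3$, $\alpha=16/7$, $\beta=12/5$, and
  $33\alpha\ge72$. The proof above yields
  \begin{equation*}
    \clm{R}=88/7<66/5\le\clm{R\otimes_{\QQ}\QQ(\sqrt{-1})}.
  \end{equation*}
\end{exa}

The rings in \ref{con:R} have depth $1$, but the phenomenon also
occurs in maximal depth.

\begin{cor}
  \label{cor:gorenstein}
  Let $k$ and $k'$ be as in Theorem~\ref{thm:example}. For every
  $d\ge3$ there is a complete Gorenstein local ring $A$ of dimension
  $d$ with coefficient field $k$ and $\clm{A}<\clm{A\otimes_kk'}$.
\end{cor}

\begin{proof}
  Let $R\subseteq S$ be the rings from the proof of
  \ref{thm:example}(a). Write $R$ as a quotient of a $d$-dimensional
  complete local $k$-algebra $T$ that is a complete intersection. For
  $r\ge1$ the trivial extension $B=T\ltimes S^r$ is Cohen--Macaulay
  with canonical module $\operatorname{Hom}_T(B,T)$, so the ring
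  $A=B\ltimes\operatorname{Hom}_T(B,T)$ is Gorenstein; see
  \cite[thms.~3.3.6 and 3.3.7]{BH}. As a $T$-module, $A$ is
  $T^2\oplus S^r\oplus\operatorname{Hom}_T(S,T)^r$. The modules $R$,
  $S$, and $\operatorname{Hom}_T(S,T)$ have the same length at each
  minimal prime of $T$.

  Let $I$ be a proper ideal of finite colength in $A$, and let $J$ be
  its image under the retraction $A\to T$. The kernel of this map is
  nilpotent, so one has
  \begin{equation*}
    \mult{I}=\mult{JA}=2\mult{J}+2r\mult{JR}
    \quad\text{and}\quad \col{I}\ge\col{J}\ge\col{JR}.
  \end{equation*}
  The three colengths agree if $I$ is the preimage of an ideal in
  $R$. It follows that
  \begin{equation*}
    2r\clm{R}\le\clm{A}\le2\clm{T}+2r\clm{R}.
  \end{equation*}
  The same argument over $k'$ gives
  $\clm{A\otimes_kk'}\ge2r\clm{R'}$, and this exceeds $\clm{A}$ for
  $r\gg0$.
\end{proof}

\begin{rmk}
  In dimension at most $1$, Lech's inequality is an equality for
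  $I=\m$. Thus, $\clm{R}=\mult{R}$ holds, and the constant is
  preserved by all weakly unramified extensions. We do not know
  whether there are counterexamples of dimension $2$, or normal ones.
\end{rmk}

\section{Separable extensions}
\label{sec:homos}

To pass from Proposition~\ref{prp:galois} to arbitrary separable
extensions, we first descend to a finitely generated residue field
extension. Call an extension $R\to R_1$ of complete local rings
\emph{standard} if, for some $s\ge0$, the ring $R_1$ is finite \'etale
over the completion of $R(X_1)\cdots(X_s)$.

\begin{lem}
  \label{lem:approx}
  Let $(R,\m,k)\to(R',\m',k')$ be a separable extension of complete
  local rings, let $F\subseteq R'$ be a finite set, and let
  $N\ge1$. There is a factorization $R\to R_1\to R'$, such that
  $R\to R_1$ is standard, $R_1\to R'$ is weakly unramified, and $F$ is
  contained in $R_1+\m^NR'$.
\end{lem}

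\begin{proof}
  Let $k_1\subseteq k'$ be finitely generated over $k$; it is
  separable over $k$. Let $b_1,\dots,b_s$ be elements in $R'$ whose
  residues form a separating transcendence basis for $k_1$ over
  $k$. Let $R_1$ be the corresponding standard extension of $R$ with
  residue field $k_1$. By completeness and Hensel's lemma, the
  assignment $X_i\mapsto b_i$ extends to a local $R$-algebra
  homomorphism $R_1\to R'$ that induces the inclusion
  $k_1\subseteq k'$. It is flat by the fiberwise criterion \cite[tag
  00MP]{Stacks}, and so it is weakly unramified. It remains to choose
  $k_1$ and the elements $b_i$.

  If $k$ has characteristic $0$, then choose a coefficient field for
  $R$ and one for $R'$ that contains it; see
  \cite[thm.~28.3]{Mat}. Identify them with $k$ and $k'$. Modulo
  $\m^NR'$, the elements of $F$ are $R$-linear combinations of
  finitely many elements of $k'$. Let $k_1$ be generated over $k$ by
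  these elements, and choose the $b_i$ in $k_1$. By uniqueness in
  Hensel's lemma, the image of $R_1$ contains $k_1$.

  If $k$ has characteristic $p>0$, then set $q=p^N$. Since $p$ is in
  $\m$, the class of $a^q$ modulo $\m^NR'$ depends only on the residue
  in $k'$ of the element $a\in R'$. Let $\mathcal{B}\subseteq R'$ be a
  lift of a $p$-basis for $k'$ over $k$. The $R$-subalgebra of $R'$
  generated by $\mathcal{B}$ and all $q$th powers maps onto $k'$, and
  hence onto $R'/\m^NR'$. Modulo $\m^NR'$, the set $F$ is therefore
  contained in $R[b_1,\dots,b_r,a_1^q,\dots,a_l^q]$ for some
  $b_i\in\mathcal{B}$ and $a_j\in R'$. Let $k_1$ be generated over $k$
  by the residues of the $b_i$ and the $a_j$. The differentials of the
  residues of $b_1,\dots,b_r$ are independent in $\Omega_{k'/k}$, and
  hence in $\Omega_{k_1/k}$. These residues are, therefore, part of a
  separating transcendence basis for $k_1$ over $k$; see
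  \cite[\S26]{Mat}. Extend $b_1,\dots,b_r$ to a lift of such a
  basis. The image of $R_1$ in $R'/\m^NR'$ then contains the classes
  of all the $b_i$ and all the $a_j^q$.
\end{proof}

\begin{thm}
  \label{thm:main}
  For every separable extension $R\to R'$ of local rings and every
  $n\ge1$ one has
  \begin{equation*}
    \clm{\pows{R}{t_1,\dots,t_n}}=\clm{\pows{R'}{t_1,\dots,t_n}}.
  \end{equation*}
\end{thm}

\begin{proof}
  The extension remains separable when power series variables are
  adjoined, so it is enough to treat $n=1$. By \ref{rmk:flat} we may
  assume that $R$ and $R'$ are complete, and only the inequality
  ``$\ge$'' needs proof.

  Let $I'$ be a proper ideal of finite colength in
  $\pows{R'}{t}$. For some $N$ it is generated by $(\m,t)^N$ and
  finitely many polynomials in $t$. Apply Lemma~\ref{lem:approx} to
  the set of their coefficients. It shows that $I'$ is extended from
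  $\pows{R_1}{t}$ along a weakly unramified homomorphism, where $R_1$
  is a standard extension of $R$. By \ref{rmk:flat} it now suffices to
  prove $\clm{\pows{R_1}{t}}\le\clm{\pows{R}{t}}$.

  The ring $R_1$ is finite \'etale over the completion $R_0$ of
  $R(X_1)\cdots(X_s)$. As $R_0$ is complete, $R_1$ has a finite
  \'etale local extension $R_2$ that is Galois over $R_0$. From
  \ref{rmk:flat} and Proposition~\ref{prp:galois} one gets
  \begin{equation*}
    \clm{\pows{R_1}{t}}\le\clm{\pows{R_2}{t}}=\clm{\pows{R_0}{t}}.
  \end{equation*}
  Finally, $\pows{R_0}{t}$ is the completion of
  $\pows{R}{t}(X_1)\cdots(X_s)$, so its constant equals
  $\clm{\pows{R}{t}}$ by Lemma~\ref{lem:transcendental}.
\end{proof}

The theorem also limits the size of the jump found in
Section~\ref{sec:example}.

\begin{cor}
  Let $R\to R'$ be a separable extension of local rings of dimension
  $d$.
  \begin{enumerate}
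  \item[(a)] The ring $R$ is semistable if and only if $R'$ is
    semistable.
  \item[(b)] One has $\clm{R}\le\clm{R'}\le(d+1)\clm{R}$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Part (a) is immediate from Theorem~\ref{thm:main}, and the first
  inequality in (b) is \ref{rmk:flat}. An $\m'$-primary ideal $I'$ has
  the same colength and multiplicity as the ideal $(I',t)$ in
  $\pows{R'}{t}$. This explains the first step in
  \begin{equation*}
    \clm{R'}\le(d+1)\clm{\pows{R'}{t}}=(d+1)\clm{\pows{R}{t}}
    \le(d+1)\clm{R}.
  \end{equation*}
  The last step is Mumford's inequality
  $\clm{\pows{R}{t}}\le\clm{R}$; see \cite[\S3]{Mumford}.
\end{proof}

Separability cannot be dropped from Theorem~\ref{thm:main}:

\begin{exa}
  Let $L$ be a purely inseparable quadratic extension of a field
  $k$. Set $R=k+x\pows{L}{x}$ and
  $R'=R\otimes_kL\cong\pows{L}{x,y}/(y^2)$; the extension $R\to R'$ is
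  weakly unramified. The ideal $(y)+(x,t)^n$ in $\pows{R'}{t}$ has
  multiplicity $2n^2$ and colength $n(n+1)/2$, so $R'$ is not
  semistable.

  Let $\fa$ be a proper homogeneous ideal in $\pows{R}{t}$, and write
  $\fa_i\pows{L}{x}=(x^{n_i})$. If $n_i$ is positive, then
  $\col{\fa_i}\ge2n_i-1$ holds. The ideal $J=\fa\pows{L}{x,t}$ is
  monomial, and Lemma~\ref{lem:trapezoid}, with $x$ in the role of
  $u$, gives
  \begin{equation*}
    \mult{\fa}/2!=\mult{J}\le2\col{J}-\col{J+(x)}
    =\sum_{n_i>0}(2n_i-1)\le\col{\fa}.
  \end{equation*}
  By \ref{obs:initial}(a) the ring $R$ is semistable.
\end{exa}

\end{document}
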